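\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\widetilde M}
\newcommand{\Hh}{\mathcal H}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\AC}{\mathrm{AC}}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks[1]
\title[Sharp comparison inequalities for maximal functions]{Sharp comparison inequalities for uncentered maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp comparison principle for the uncentered Hardy--Littlewood maximal operator on the real line. It bounds the sum of $N$ increments of the maximal function, over intervals of total length $t$, by an explicit average of the same quantity for the input. Symmetric cusps give equality for all $N$ and $t$ at once. The optimal $L^p$-derivative inequality of Liao, Madrid, and Palsson thereby extends to every rearrangement-invariant norm and, with an explicit equivalent seminorm, to the Besov spaces $B^s_{p,q}$ with $1/p<s<1$. For Euclidean balls in $\R^d$, we show that the optimal constant in the $L^p$-gradient inequality is $2^{-(1-d/p)/2}(1+O(d^{-1}\log d))$, uniformly for $p\ge d$. It is at least $1$ for $p\le d$ and less than $1$ for $p>d+6\log_2d+C$, which answers two questions of Aldaz, Colzani, and P\'erez L\'azaro.
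\end{abstract}
\maketitle

\section{Introduction}

We ask how large the increments of an uncentered maximal function can be when the sizes of the increments of the input are prescribed. On the real line, our main result answers this with a single inequality, and an explicit family of even functions turns it into an equality. It contains the sharp $L^p$-derivative inequality of Liao, Madrid, and Palsson~\cite{LMP}, the modulus of continuity bound of Aldaz, Colzani, and P\'erez L\'azaro~\cite{ACP} on the line, and the variation bound of Aldaz and P\'erez L\'azaro~\cite{AP}. We also obtain a version of the derivative inequality in $\R^d$ whose constant is asymptotically sharp as $d\to\infty$.

\subsection{Background and notation}
For $f\in L^1_{\mathrm{loc}}(\R^d)$, let
\[
 \M f(x):=\sup_{B\ni x}\frac1{|B|}\int_B|f|,
\]
where $B$ ranges over closed Euclidean balls of positive radius. Except in Sections~\ref{sec:intro-d} and~\ref{sec:balls}, we take $d=1$.

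Kinnunen's argument~\cite{K} shows that $\M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Korry~\cite{Ko} extended this type of result to fractional smoothness. These arguments pass through the $L^p$ maximal inequality and produce constants larger than one. On the line, Tanaka~\cite{Ta} treated $p=1$, and Aldaz and P\'erez L\'azaro~\cite{AP} proved the sharp bound $\Var(\M f)\le\Var(f)$. Aldaz, Colzani, and P\'erez L\'azaro~\cite{ACP} found the optimal constant for the $\alpha$-H\"older seminorm, $0<\alpha\le1$, namely
\[
 H_\alpha:=\min_{0\le\tau\le1}\frac1{1+\tau}\int_{-\tau}^1|\sigma|^\alpha\,d\sigma
 =\min_{0\le\tau\le1}\frac{1+\tau^{1+\alpha}}{(1+\alpha)(1+\tau)}.
\]
We use this notation for all $\alpha\ge0$. The function $\alpha\mapsto H_\alpha$ is continuous, with $H_0=1$ and $H_1=\sqrt2-1$.

The closest earlier result is \cite[Theorem 1]{LMP}. It states that if $1<p<\infty$, $f\in\AC_{\mathrm{loc}}(\R)$, $f'\in L^p$, and $\M f\not\equiv\infty$, then
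\begin{equation}\label{eq:LMP}
 \norm{(\M f)'}_p\le\gamma_p\norm{f'}_p,\qquad\gamma_p=H_{1-1/p},
\end{equation}
and that $\gamma_p$ is optimal. Sharp discrete inequalities for characteristic functions appear in~\cite{LMPW}. For a rearrangement inequality concerning $\M f$ itself, rather than its derivative, see~\cite{NWW}.

\subsection{The sharp comparison inequality}
For $N\in\mathbb N\cup\{\infty\}$ and $t\ge0$, an \emph{$(N,t)$-family} is a finite collection of at most $N$ intervals $[x_i,y_i]$ with disjoint interiors and $\sum_i(y_i-x_i)\le t$. Define
\[
 \omega_N(f,t):=\sup\Big\{\sum_i|f(y_i)-f(x_i)|:\ \{[x_i,y_i]\}\text{ is an $(N,t)$-family}\Big\}.
\]
Thus $\omega_1$ is the modulus of continuity and $\omega_\infty$ is the modulus of absolute continuity. Letting $t\to\infty$ gives Chanturiya's modulus of variation~\cite{Ch}, and for $N=\infty$ the total variation. For a nondecreasing $G\ge0$, put
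\[
 \Hh G(t):=\inf_{0\le\tau\le1}\frac1{1+\tau}\int_{-\tau}^1G(|\sigma|t)\,d\sigma\le G(t).
\]
A function is \emph{regulated} if it has finite one-sided limits at every point. Continuous functions and functions of locally bounded variation are regulated.

\begin{theorem}\label{thm:main}
Let $f:\R\to\R$ be regulated, with $\M f\not\equiv\infty$. Then $\M f$ is finite and continuous, and for all $N\in\mathbb N\cup\{\infty\}$ and $t>0$,
\begin{equation}\label{eq:main}
 \omega_N(\M f,t)\le\inf_{0\le\tau\le1}\frac1{1+\tau}\int_{-\tau}^1\omega_N(f,|\sigma|t)\,d\sigma .
\end{equation}
If $G$ is bounded, continuous, concave, and nondecreasing on $[0,\infty)$, with $G(0)=0$, then the cusp
\[
 F_G(x):=\sup G-G(|x|)
\]
gives equality in \eqref{eq:main} for all $N$ and $t$.
\end{theorem}

\begin{remark}
The case $N=1$ is the one-dimensional case of \cite[Theorem 2.7]{ACP}, and the cusps come from there. Taking $N=\infty$ and $t\to\infty$ gives $\Var(\M f)\le\Var(f)$. The case $N=\infty$ with finite $t$ implies \eqref{eq:LMP}, as we explain next.
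\end{remark}

\subsection{The optimal constants}
Let $g^*$ be the nonincreasing rearrangement of $|g|$, and put $K_g(t):=\int_0^tg^*$. Functions on $(0,\infty)$ are extended by zero to $\R$. If $g\in L^1+L^\infty$, then $\Hh K_g$ is concave, nondecreasing, and continuous, and it vanishes at $0$. Hence
\[
 Tg:=(\Hh K_g)'
\]
is nonnegative and nonincreasing on $(0,\infty)$, and $K_{Tg}=\Hh K_g$.

Let $X$ be a rearrangement-invariant Banach function space on $\R$ in the sense of~\cite{BS}. Write $\Gamma(X)$ for the least constant in $\norm{(\M f)'}_X\le\Gamma(X)\norm{f'}_X$, over all $f\in\AC_{\mathrm{loc}}(\R)$ with $f'\in X$ and $\M f\not\equiv\infty$. Set
\[
 h_X(\sigma):=\sup_{\norm g_X=1}\norm{\sigma g(\sigma\,\cdot)}_X\quad(0<\sigma\le1),
 \qquad
 \alpha(X):=\lim_{\sigma\downarrow0}\frac{\log h_X(\sigma)}{\log\sigma}\in[0,1].
\]
The number $1-\alpha(X)$ is the upper Boyd index of $X$.

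\begin{theorem}\label{thm:ri}
Let $f\in\AC_{\mathrm{loc}}(\R)$, with $f'\in L^1+L^\infty$ and $\M f\not\equiv\infty$. Then $\M f\in\AC_{\mathrm{loc}}(\R)$ and
\begin{equation}\label{eq:major}
 \int_0^t\big((\M f)'\big)^*\le\int_0^tT(f')\qquad\text{for all }t>0.
\end{equation}
For every rearrangement-invariant space $X$,
\begin{equation}\label{eq:GammaX}
 H_{\alpha(X)}\le\Gamma(X)=\sup_{\norm g_X=1}\norm{Tg}_X\le\Hh h_X(1).
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] $\Gamma(X)=\gamma_p$ whenever $h_X(\sigma)=\sigma^{1-1/p}$;
\item[(ii)] $\Gamma(X)<1$ if and only if $\alpha(X)>0$;
\item[(iii)] inequality \eqref{eq:LMP} is strict for every nonconstant $f$.
\end{enumerate}
\end{theorem}

Part (i) applies to $L^p$ and to all the Lorentz spaces $L^{p,q}$, $1<p<\infty$, $1\le q\le\infty$, with norm $\|t^{1/p-1}K_g(t)\|_{L^q(dt/t)}$. For $q\le p$ it also applies to the norm $\|t^{1/p}g^*(t)\|_{L^q(dt/t)}$. By the Lorentz--Shimogaki theorem \cite[Chapter 3, \S5]{BS}, part (ii) says that $\M$ strictly contracts derivatives in $X$ exactly when $\M$ is bounded on $X$.

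The finite values of $N$ measure fractional smoothness. For $1<p\le\infty$, $1\le q\le\infty$, and $1/p<s<1$, recall the Besov seminorm
\[
 [f]_{s,p,q}:=\big\|h^{-s}\norm{f(\cdot+h)-f}_p\big\|_{L^q(dh/h)},
\]
where $h$ ranges over $(0,\infty)$. The choice $q=p$ corresponds to $W^{s,p}$. We also define
\[
 m_p(f,h):=\Big\|\Big(\frac{\omega_N(f,Nh)}N\Big)_{N\ge1}\Big\|_{\ell^p},
 \qquad
 |f|_{s,p,q}:=\big\|h^{1/p-s}m_p(f,h)\big\|_{L^q(dh/h)}.
\]
For $p=q=\infty$, this is exactly the $s$-H\"older seminorm.

\begin{theorem}\label{thm:besov}
Let $p,q,s$ be as above, let $p'$ be the conjugate exponent of $p$, and let $f$ be continuous. Then
\begin{equation}\label{eq:equiv}
 [f]_{s,p,q}\le|f|_{s,p,q}\le\frac{2p'}{1-2^{1/p-s}}\,[f]_{s,p,q}.
\end{equation}
If $\M f\not\equiv\infty$, then
\begin{equation}\label{eq:besov}
 |\M f|_{s,p,q}\le H_{s-1/p}\,|f|_{s,p,q},
\end{equation}
and the constant $H_{s-1/p}$ is optimal.
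\end{theorem}

Thus the constants of \cite{ACP} and \cite{LMP} lie on the two edges $p=\infty$ and $s=1$ of one family. We do not determine the optimal constant for the seminorm $[\,\cdot\,]_{s,p,q}$ itself.

\subsection{Higher dimensions}\label{sec:intro-d}
Let $\Gamma_{d,p}$ be the least constant in
\[
 \|\nabla\M f\|_p\le\Gamma_{d,p}\norm{\nabla f}_p,\qquad f\in W^{1,p}(\R^d).
\]
It is shown in~\cite{ACP} that $\Gamma_{d,\infty}\le2^{-1/2}$, and that the optimal H\"older constant in $\R^d$ is
\[
 H_{d,\alpha}:=\inf_{B\ni e_1}\frac1{|B|}\int_B|y|^\alpha\,dy,
\]
which tends to $2^{-\alpha/2}$ as $d\to\infty$. At the end of their Section 2, those authors ask whether $\Gamma_{d,p}<1$ for large finite $p$, and whether $p$ can be chosen independently of $d$. The answers are yes and no, respectively.

\begin{theorem}\label{thm:balls}
Let $d\ge2$. If $1<p\le d$, then $\Gamma_{d,p}\ge1$. If $d\le p<\infty$ and $\alpha=1-d/p$, then
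\begin{equation}\label{eq:balls}
 \Big(1-\frac3d\Big)2^{-\alpha/2}\le H_{d,\alpha}\le\Gamma_{d,p}\le(Cd^3)^{1/p}\,2^{-\alpha/2},
\end{equation}
where $C$ is an absolute constant. In particular, $\Gamma_{d,p}<1$ for $p>d+6\log_2d+2\log_2C$.
\end{theorem}

The exact analogue of \eqref{eq:LMP} would be $\Gamma_{d,p}=H_{d,1-d/p}$ for $p\ge d$. Theorem~\ref{thm:balls} proves this only up to a factor $1+O(d^{-1}\log d)$, uniformly in $p$. We leave the identity open.

\subsection{Proof strategy}
The core of Theorem~\ref{thm:main} is an estimate for the decrease of the one-sided maximal function. We take a family of intervals on which the total decrease is largest, and perturb its endpoints. This gives one inequality involving the decrease of $f$ on those intervals. A count of level crossings gives a second, involving the increase of $f$ near the opposite ends of the maximizing intervals. These two inequalities are modeled on the two estimates behind \eqref{eq:LMP} in \cite[Section 2.3]{LMP}, which rest on identities of Weigt~\cite[Lemma 2.2]{W}. Instead of combining them by H\"older's inequality, we keep them for each $t$ and integrate the resulting differential inequality, in the spirit of Talenti's comparison method~\cite{T}.

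Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:constants} deduces Theorems~\ref{thm:ri} and~\ref{thm:besov}. Section~\ref{sec:balls}, which is independent of these, proves Theorem~\ref{thm:balls}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It suffices to prove \eqref{eq:main} for finite $N$, since $\omega_\infty=\sup_N\omega_N$. Until Section~\ref{sec:approx}, the function $f$ is nonnegative, Lipschitz, and compactly supported.

\subsection{Maximizing intervals}
Let
\[
 L(x):=\sup_{a<x}\frac1{x-a}\int_a^xf.
\]
Then $L$ is Lipschitz, $L\ge f$, and $L(x)\to0$ as $|x|\to\infty$. If $L(x)>0$, then $L>0$ on $[x,\infty)$. By definition,
\begin{equation}\label{eq:basic}
 \int_a^x\big(f-L(x)\big)\le0\qquad\text{for all }a\le x.
\end{equation}
The second part of the next lemma is F.~Riesz's rising sun lemma~\cite{R}.

\begin{lemma}\label{lem:max}
\textup{(a)} For every $x$ there is $a\le x$ such that
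\[
 \int_a^x\big(f-L(x)\big)=0,\qquad f(a)=L(a)=L(x),\qquad L\ge L(x)\text{ on }[a,x].
\]
\textup{(b)} If $\nu>0$ and $(\beta,z)$ is a component of $\{L>\nu\}$, then $\int_\beta^z(f-\nu)=0$.
\end{lemma}

\begin{proof}
(a) Put $\mu=L(x)$. If $\mu=f(x)$, take $a=x$. Otherwise the supremum defining $L(x)$ is attained at some $a<x$, because the averages tend to $f(x)$ as $a\uparrow x$ and to $0$ as $a\to-\infty$. The function $\Phi(z)=\int_z^x(f-\mu)$ is nonpositive for $z\le x$ and vanishes at $a$, so $f(a)=\mu$. For $z<a$ we have $\int_z^a(f-\mu)=\Phi(z)\le0$, whence $L(a)=\mu$. For $a<z\le x$ we have $\int_a^z(f-\mu)=-\Phi(z)\ge0$, whence $L(z)\ge\mu$.

(b) Put $\phi(x)=\int_\beta^x(f-\nu)$. Since $L(\beta)=L(z)=\nu$, \eqref{eq:basic} gives $\phi(z)\le0$ and $\phi\ge0$ on $(-\infty,\beta]$. If $\phi(x)<0$ for some $x\in(\beta,z)$, then a minimum point $m$ of $\phi$ on $[\beta,x]$ lies in $(\beta,z)$ and satisfies $L(m)\le\nu$. This is impossible, so $\phi(z)=0$.
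\end{proof}

\subsection{Extremal families and level crossings}
For a function $v$, let $\omega_N^-(v,t)$ and $\omega_N^+(v,t)$ be the suprema over $(N,t)$-families of
\[
 \sum_i\big(v(x_i)-v(y_i)\big)\qquad\text{and}\qquad\sum_i\big(v(y_i)-v(x_i)\big),
\]
respectively. We allow the empty family and $N=0$. If $v$ is Lipschitz, both quantities are nondecreasing and Lipschitz in $t$, and vanish at $t=0$. Fix a finite $N$ and write
\[
 V(t):=\omega_N^-(L,t),\qquad P(t):=\omega_N^-(f,t),\qquad Q(t):=\omega_N^+(f,t).
\]

\begin{lemma}\label{lem:key}
Suppose that $V$ is differentiable at $t>0$, with $V'(t)=\kappa>0$. Then there is $r\ge0$ such that
\begin{align}
 V(t)+\kappa(t+r)&\le P(t),\label{eq:first}\\
 V(t)&\le Q(r).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The supremum defining $V(t)$ is attained: $L$ is continuous, and intervals that escape to infinity along a maximizing sequence contribute nothing in the limit. Choose an extremal family $\{[x_i,y_i]\}$ with the fewest intervals, and put
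\[
 \mu_i:=L(x_i),\qquad\lambda_i:=L(y_i).
\]
By minimality, $\mu_i>\lambda_i$, and therefore $\lambda_i>0$. The closed intervals are pairwise disjoint, since two that touch could be merged. As $\kappa>0$, we have $V(t')<V(t)$ for every $t'<t$. Hence the total length is exactly $t$, and no interval can be shortened without loss. Thus
\begin{equation}\label{eq:between}
 \lambda_i<L<\mu_i\qquad\text{on }(x_i,y_i).
\end{equation}
Moving one endpoint to the left by a small $h>0$ gives
\begin{align}
 L(x_i-h)-\mu_i&\le V(t+h)-V(t)=\kappa h+o(h),\label{eq:pertL}\\
 L(y_i-h)-\lambda_i&\ge V(t)-V(t-h)=\kappa h+o(h).\label{eq:pertR}
\end{align}

\smallskip\noindent\emph{The left endpoints.}
Let $a_i\le x_i$ be the point given by Lemma~\ref{lem:max}(a) for $x=x_i$. We claim that
\begin{equation}\label{eq:left}
 \mu_i-f(x_i)\le\kappa(x_i-a_i).
\end{equation}
If $a_i=x_i$, both sides vanish. Otherwise, averaging over $[a_i,x_i-h]$ gives
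\[
 L(x_i-h)-\mu_i\ge\frac1{x_i-h-a_i}\int_{x_i-h}^{x_i}(\mu_i-f),
\]
and \eqref{eq:left} follows from \eqref{eq:pertL} as $h\downarrow0$.

\smallskip\noindent\emph{The right endpoints.}
For $\lambda_i\le\nu<\mu_i$, let $(\beta_i(\nu),z_i(\nu))$ be the component of $\{L>\nu\}$ containing $x_i$. It contains $[a_i,x_i]$, and $z_i(\nu)\in(x_i,y_i]$. By \eqref{eq:between}, $z_i(\lambda_i)=y_i$. Put $b_i:=\beta_i(\lambda_i)<a_i$. As $\nu\downarrow\lambda_i$, these components increase to $(b_i,y_i)$.

Let $\nu>\lambda_i$, and abbreviate $\beta=\beta_i(\nu)$ and $z=z_i(\nu)<y_i$. By \eqref{eq:basic} at $y_i$ and Lemma~\ref{lem:max}(b),
\[
 0\ge\int_\beta^{y_i}(f-\lambda_i)=\big(L(z)-\lambda_i\big)(z-\beta)+\int_z^{y_i}(f-\lambda_i).
\]
Divide by $y_i-z$ and let $\nu\downarrow\lambda_i$. Using \eqref{eq:pertR}, we obtain
\begin{equation}\label{eq:right}
 \kappa(y_i-b_i)\le\lambda_i-f(y_i).
\end{equation}
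Adding \eqref{eq:left} and \eqref{eq:right} gives
\[
 (\mu_i-\lambda_i)+\kappa(y_i-x_i)+\kappa(a_i-b_i)\le f(x_i)-f(y_i).
\]
Summing over $i$ proves \eqref{eq:first}, with $r:=\sum_i(a_i-b_i)$.

\smallskip\noindent\emph{Counting level crossings.}
The intervals $[b_i,a_i]$ may overlap, so we replace them by a new family. Let $U$ be their union. Let $\xi_1<\dots<\xi_m$ be the distinct points among the $a_i$, and put $\xi_0=-\infty$. Recall that $f(\xi_k)=L(\xi_k)$ for $k\ge1$. Let $J_k$ be the component of $U\cap[\xi_{k-1},\xi_k]$ containing $\xi_k$, and let $c_k$ minimize $f$ on $J_k$. Since $m\le N$ and $|U|\le r$, the intervals $[c_k,\xi_k]$ form an $(N,r)$-family. Therefore
\[
 Q(r)\ge\int_0^\infty\#\{k:f(c_k)\le\nu<f(\xi_k)\}\,d\nu,
 \qquad
 V(t)=\int_0^\infty\#\{i:\lambda_i<\nu<\mu_i\}\,d\nu .
\]
We compare the integrands. Fix $\nu$ and an index $i$ with $\lambda_i<\nu<\mu_i$. The interval $(\beta_i(\nu),z_i(\nu))$ contains $a_i$, so it contains a leftmost point $\xi_k$. Then
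\[
 \max\{\xi_{k-1},b_i\}\le\beta_i(\nu)<\xi_k\le a_i.
\]
Hence $\beta_i(\nu)\in J_k$, and
\[
 f(c_k)\le f(\beta_i(\nu))\le L(\beta_i(\nu))=\nu<L(\xi_k)=f(\xi_k).
\]
Different indices $i$ give different components of $\{L>\nu\}$, because $z_i(\nu)\in(x_i,y_i]$. They therefore give different indices $k$. This proves \eqref{eq:second}.
\end{proof}

\subsection{The comparison estimate}
We now integrate the inequalities of Lemma~\ref{lem:key}.

\begin{proposition}\label{prop:onesided}
For all $s,t\ge0$,
\[
 (t+s)V(t)\le\int_0^tP+\int_0^sQ.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:first}, $V'=0$ almost everywhere on the open set $\{V>P\}$. Thus $V-P$ is nonincreasing on each component of this set. Since $V(0)=P(0)$, the set is empty, so $V\le P$.

Fix $s$ and define
\[
 \Lambda(\mu):=\int_0^s\big(\mu-Q(\rho)\big)_+\,d\rho,
 \qquad
 \Psi(t):=tV(t)+\Lambda(V(t))-\int_0^tP.
\]
The function $\Psi$ is locally Lipschitz and $\Psi(0)=0$. Let $t>0$ be a point where $V$ and $\Psi$ are differentiable. If $V'(t)=0$, then $\Psi'(t)=V(t)-P(t)\le0$. If $V'(t)=\kappa>0$, take $r$ from Lemma~\ref{lem:key}. By \eqref{eq:second}, the integrand defining $\Lambda(\mu)$ vanishes when $\rho\ge r$ and $\mu\le V(t)$. Hence $\Lambda$ is $r$-Lipschitz on $[0,V(t)]$. Computing the derivative from the left and using \eqref{eq:first}, we find
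\[
 \Psi'(t)\le V(t)+\kappa t+\kappa r-P(t)\le0.
\]
Thus $\Psi\le0$. The conclusion follows because $\Lambda(\mu)\ge s\mu-\int_0^sQ$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} for Lipschitz, compactly supported $f\ge0$]
Put $u=\M f$. Suppose that $x<y$ and $u(x)>u(y)$. An interval $[a,b]\ni x$ on which the average of $f$ exceeds $u(y)$ cannot contain $y$, so $x\le b<y$. This average is at most $L(b)$, while $L(y)\le u(y)$. Hence
\[
 u(x)-u(y)\le\sup_{x\le b\le y}\big(L(b)-L(y)\big),
\]
and so $\omega_N^-(u,t)\le\omega_N^-(L,t)$. Apply Proposition~\ref{prop:onesided} with $s=\tau t$ to $f$ and to its reflection. For both choices of sign, this gives
\begin{equation}\label{eq:signed}
 (1+\tau)\,\omega_N^\pm(u,t)\le\int_0^1\omega_N^\pm(f,\sigma t)\,d\sigma+\int_0^\tau\omega_N^\mp(f,\sigma t)\,d\sigma.
\end{equation}

Next, we claim that
\begin{equation}\label{eq:superadd}
 \omega_{N_1}^+(f,t_1)+\omega_{N_2}^-(f,t_2)\le\omega_{N_1+N_2}(f,t_1+t_2).
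\end{equation}
Take an $(N_1,t_1)$-family $\{[x_i,y_i]\}$ and an $(N_2,t_2)$-family $\{[x_j',y_j']\}$, and put
\[
 \phi:=\sum_i\chi_{[x_i,y_i)}-\sum_j\chi_{[x_j',y_j')}.
\]
The corresponding sum of signed increments is $\int\phi f'$. The function $\phi$ takes values in $\{-1,0,1\}$, has variation at most $2(N_1+N_2)$, and satisfies $\int|\phi|\le t_1+t_2$. The number of maximal intervals on which $\phi$ is a nonzero constant is half of its variation. The closures of these intervals thus form an $(N_1+N_2,t_1+t_2)$-family, which proves the claim.

Finally, split an $(N,t)$-family according to the sign of the increment of $u$. We obtain an $(N_1,t_1)$-family and an $(N_2,t_2)$-family with $N_1+N_2\le N$ and $t_1+t_2\le t$. Add the two inequalities \eqref{eq:signed} for these parameters, with the same $\tau$, and apply \eqref{eq:superadd} under each integral. This gives \eqref{eq:main}.
\end{proof}

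\subsection{Approximation}\label{sec:approx}
Let $f$ be regulated. Passing to $|f|$ does not increase $\omega_N$, so we may assume that $f\ge0$. The function $u=\M f$ is lower semicontinuous. If $|x-y|<\delta$, then
\begin{equation}\label{eq:usc}
 u(y)\le\max\Big\{\operatorname*{ess\,sup}_{[x-2\delta,x+2\delta]}f,\ \Big(1+\frac{|x-y|}\delta\Big)u(x)\Big\}.
\end{equation}
Indeed, an interval containing $y$ of length at most $\delta$ lies in $[x-2\delta,x+2\delta]$, and a longer one can be enlarged to contain $x$. Since $f$ is locally bounded, \eqref{eq:usc} shows that $u$ is finite everywhere once it is finite at one point. As $\delta\downarrow0$, the essential supremum tends to $\max\{f(x-),f(x+)\}\le u(x)$. Hence $u$ is also upper semicontinuous.

\begin{proof}[Proof of \eqref{eq:main}]
Suppose first that $f$ has compact support. As in \cite[Section 3]{LMP}, let $f_\varepsilon=f*\rho_\varepsilon$ for a standard nonnegative mollifier. Translation invariance gives $\omega_N(f_\varepsilon,t)\le\omega_N(f,t)$. We have $\M f_\varepsilon\le u*\rho_\varepsilon$, and the right side tends to $u$ pointwise because $u$ is continuous. Also $\liminf_\varepsilon\M f_\varepsilon\ge u$, because $f_\varepsilon\to f$ in $L^1$. Thus $\M f_\varepsilon\to u$ everywhere. Each family has finitely many endpoints, so \eqref{eq:main} passes to the limit.

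In general, put $f_k(x):=\min\{f(x),(k-|x|/k)_+\}$. These functions are regulated and compactly supported, $\M f_k\uparrow u$, and
\[
 \omega_N(f_k,t)\le\omega_N(f,t)+t/k.
\]
Apply \eqref{eq:main} to $f_k$ and let $k\to\infty$.
\end{proof}

\subsection{Sharpness}
Let $G$ be as in Theorem~\ref{thm:main}. Since $G$ is subadditive and $|F_G'(x)|=G'(|x|)$ is symmetric and nonincreasing in $|x|$,
\begin{equation}\label{eq:cusp}
 \omega_1(F_G,t)=G(t),\qquad\omega_N(F_G,t)=2G(t/2)\quad(2\le N\le\infty).
\end{equation}
These values are attained by $[0,t]$ and by the pair $[-t/2,0]$, $[0,t/2]$, respectively.

For $x>0$, it suffices to compute $\M F_G(x)$ with intervals having $x$ as an endpoint. The interval $[0,x]$ does at least as well as any $[x,b]$, and as any $[a,x]$ with $a>0$. The interval $[-x,x]$ does at least as well as any $[a,x]$ with $a<-x$. Only the intervals $[-\tau x,x]$ with $0\le\tau\le1$ remain, and therefore
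\[
 \M F_G(x)=\sup G-\Hh G(|x|)\qquad(x\in\R).
\]
The function $\Hh G$ is an infimum of concave nondecreasing functions, and $0\le\Hh G\le G$. Hence \eqref{eq:cusp} applies to it, giving
\[
 \omega_1(\M F_G,t)=\Hh G(t),\qquad\omega_N(\M F_G,t)=2\Hh G(t/2)\quad(2\le N\le\infty).
\]
This is equality in \eqref{eq:main}, and the proof of Theorem~\ref{thm:main} is complete.

\section{The optimal constants on the line}\label{sec:constants}

\subsection{Rearrangement-invariant norms}
We use the following standard facts \cite[Chapters 1 and 2]{BS}. The space $X$ is contained in $L^1+L^\infty$, its norm has the Fatou property and satisfies Minkowski's integral inequality, and
\begin{equation}\label{eq:HLP}
 K_{g_1}\le K_{g_2}\quad\Longrightarrow\quad\norm{g_1}_X\le\norm{g_2}_X.
\end{equation}
Since $K_{\sigma g(\sigma\cdot)}(t)=K_g(\sigma t)$, it follows that $h_X$ is nondecreasing and $h_X\le1$.

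\begin{proof}[Proof of Theorem \ref{thm:ri}]
For $v\in\AC_{\mathrm{loc}}(\R)$, approximating measurable sets by finite unions of intervals gives
\[
 \omega_\infty(v,t)=\sup_{|E|\le t}\int_E|v'|=K_{v'}(t).
\]
By Theorem~\ref{thm:main}, $\omega_\infty(\M f,t)\le\Hh K_{f'}(t)$, and this tends to $0$ as $t\downarrow0$. Thus $\M f$ is absolutely continuous and \eqref{eq:major} holds.

By \eqref{eq:HLP}, $\Gamma(X)\le\sup_{\norm g_X=1}\norm{Tg}_X$. Conversely, let $g\in X$ and $R>0$, and put $G(t)=\frac12K_g(\min\{2t,R\})$. Then $(F_G')^*=g^*\chi_{(0,R)}$. By the equality case of Theorem~\ref{thm:main}, $((\M F_G)')^*=Tg$ almost everywhere on $(0,R)$. Hence $\|\chi_{(0,R)}Tg\|_X\le\Gamma(X)\norm g_X$. Letting $R\to\infty$ proves the identity in \eqref{eq:GammaX}.

For $0\le\tau\le1$, the function
\begin{equation}\label{eq:Stau}
 S_\tau g:=\frac1{1+\tau}\int_{-\tau}^1|\sigma|\,g^*(|\sigma|\,\cdot)\,d\sigma
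\end{equation}
is nonincreasing on $(0,\infty)$ and satisfies $K_{Tg}\le K_{S_\tau g}$. The upper bound in \eqref{eq:GammaX} follows from \eqref{eq:HLP} and Minkowski's inequality.

For the lower bound, fix $\theta>\alpha(X)$ and $0<\varepsilon<1/2$. Choose $g=g^*$ with $\norm g_X=1$ and $\norm{\varepsilon g(\varepsilon\,\cdot)}_X\ge h_X(\varepsilon)/2$. Define
\[
 g_\varepsilon(t):=\int_\varepsilon^1\rho^{-\theta}g(\rho t)\,d\rho,
 \qquad\text{so that}\qquad
 K_{g_\varepsilon}(t)=\int_\varepsilon^1\rho^{-\theta-1}K_g(\rho t)\,d\rho.
\]
For $0<\sigma\le1$, we have $[\varepsilon,1]\subset[\sigma\varepsilon,\sigma]\cup[\sigma,1]$, and hence
\[
 K_{g_\varepsilon}(\sigma t)=\sigma^\theta\int_{\sigma\varepsilon}^\sigma\rho^{-\theta-1}K_g(\rho t)\,d\rho
 \ge\sigma^\theta K_{g_\varepsilon}(t)-\frac{K_g(t)}\theta.
\]
Thus $H_\theta K_{g_\varepsilon}\le K_{Tg_\varepsilon+g/\theta}$, and \eqref{eq:HLP} gives
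\[
 H_\theta\norm{g_\varepsilon}_X\le\Gamma(X)\norm{g_\varepsilon}_X+1/\theta.
\]
Integrating only over $[\varepsilon,2\varepsilon]$ shows that $K_{g_\varepsilon}(t)\ge c_\theta\varepsilon^{-\theta}K_g(\varepsilon t)$ with $c_\theta>0$. Hence
\[
 \infty>\norm{g_\varepsilon}_X\ge\tfrac12c_\theta\,\varepsilon^{-\theta}h_X(\varepsilon)\longrightarrow\infty\qquad(\varepsilon\downarrow0).
\]
Therefore $\Gamma(X)\ge H_\theta$. Letting $\theta\downarrow\alpha(X)$ completes the proof of \eqref{eq:GammaX}.

In case (i), the two bounds in \eqref{eq:GammaX} coincide. For (ii), if $\alpha(X)=0$, then $\Gamma(X)\ge H_0=1$. If $\alpha(X)>0$, then $h_X(0+)=0$, so $\Gamma(X)\le\int_0^1h_X<1$.

For (iii), let $g=(f')^*\ne0$ and let $\tau$ attain the minimum defining $H_{1-1/p}$. Equality in \eqref{eq:LMP} would force equality in Minkowski's inequality for \eqref{eq:Stau} in $L^p$. By strict convexity, the functions $\sigma^{1/p}g(\sigma\,\cdot)$ would coincide for almost all $\sigma\in(0,1)$. For some $\lambda\in(0,1)$ we would then have $\int_0^tg^p=\int_0^{\lambda t}g^p$ for all $t$. This forces $g=0$, a contradiction.
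\end{proof}

\subsection{Fractional smoothness}
\begin{proof}[Proof of Theorem \ref{thm:besov}]
Put $\alpha=s-1/p$ and $\Delta_hf=f(\cdot+h)-f$. Let $D(x,h)$ be the sequence $(|\Delta_hf(x+jh)|)_{j\in\mathbb Z}$, and let $D_1^*(x,h)\ge D_2^*(x,h)\ge\cdots$ be its nonincreasing rearrangement. The function $x\mapsto\norm{D(x,h)}_{\ell^p}$ has period $h$, and its $L^p$ mean over a period is $h^{-1/p}\norm{\Delta_hf}_p$. Since $ND_N^*(x,h)\le\omega_N(f,Nh)$, we get $h^{-1/p}\norm{\Delta_hf}_p\le m_p(f,h)$. This gives the first inequality in \eqref{eq:equiv}.

For the second, fix $x$ and $h$. Decompose each interval of an $(N,Nh)$-family into the maximal cells of the grids $x+2^{-k}h\mathbb Z$, $k\ge0$, that it contains. In total there are at most $N$ cells with $k=0$ and at most $2N$ cells for each $k\ge1$, and they are all distinct. Since $f$ is continuous, telescoping gives
\[
 \omega_N(f,Nh)\le2\sum_{k\ge0}\sum_{j=1}^ND_j^*(x,2^{-k}h).
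\]
By the discrete Hardy inequality, $m_p(f,h)\le2p'\sum_k\|D(x,2^{-k}h)\|_{\ell^p}$. Take the $L^p$ mean over $x\in[0,h]$ to obtain
\[
 h^{-\alpha}m_p(f,h)\le2p'\sum_{k\ge0}2^{-k\alpha}(2^{-k}h)^{-s}\norm{\Delta_{2^{-k}h}f}_p.
\]
Taking norms in $L^q(dh/h)$ completes the proof of \eqref{eq:equiv}.

Theorem~\ref{thm:main} and Minkowski's inequality in $\ell^p$ give, for each $\tau\in[0,1]$,
\[
 m_p(\M f,h)\le\frac1{1+\tau}\int_{-\tau}^1m_p(f,|\sigma|h)\,d\sigma.
\]
Since $\|h^{-\alpha}m_p(f,|\sigma|h)\|_{L^q(dh/h)}=|\sigma|^\alpha|f|_{s,p,q}$, a second use of Minkowski's inequality proves \eqref{eq:besov}.

For sharpness we use the test functions of~\cite{LMP}. Let $\alpha<\theta<1-1/p$ and $G(t)=\min\{t^\theta,1\}$. By \eqref{eq:cusp}, $\omega_N(F_G,Nh)\le2N^\theta\min\{h^\theta,1\}$, so $0<|F_G|_{s,p,q}<\infty$. Since $G(\sigma t)\ge\sigma^\theta G(t)$ for $0\le\sigma\le1$, we have $\Hh G\ge H_\theta G$. Thus $\omega_N(\M F_G,t)\ge H_\theta\,\omega_N(F_G,t)$ for all $N$ and $t$. The optimal constant is therefore at least $H_\theta$, and we let $\theta\downarrow\alpha$.
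\end{proof}

\section{Proof of Theorem \ref{thm:balls}}\label{sec:balls}

In this section $d\ge2$, and $M$ denotes the centered maximal operator over balls.

\subsection{Maximizing balls}
The next lemma is a consequence of Luiro's first-order identities for maximizing balls~\cite{Lu}. We include the short proof.

\begin{lemma}\label{lem:ball}
Let $0\le f\in C_c^1(\R^d)$, and suppose that $u=\M f$ is differentiable at $x$, with $\nabla u(x)\ne0$. Then there is a ball $B$ with a diameter $[x,c]$ such that
\[
 |\nabla u(x)|\le\frac1{|B|}\int_B|\nabla f(y)|\,\frac{|y-c|}{|x-c|}\,dy.
\]
\end{lemma}

\begin{proof}
If $u(x)=f(x)$, then $\nabla f(x)=\nabla u(x)\ne0$, because $u\ge f$. A small ball through $x$, centered in the direction of $\nabla f(x)$, would then have average greater than $f(x)$. Hence $u(x)>f(x)$, and by compactness the supremum defining $u(x)$ is attained by a ball $B$.

Since $u\ge u(x)$ on $B$, the point $x$ lies on $\partial B$, and $\nabla u(x)$ points toward the antipodal point $c$. Dilating $B$ about $c$ gives
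\[
 u\big(c+\lambda(x-c)\big)\ge\frac1{|B|}\int_Bf\big(c+\lambda(y-c)\big)\,dy\qquad(\lambda>0),
\]
with equality at $\lambda=1$. The derivatives at $\lambda=1$ therefore agree:
\[
 -|x-c|\,|\nabla u(x)|=\frac1{|B|}\int_B\nabla f(y)\cdot(y-c)\,dy.\qedhere
\]
\end{proof}

\subsection{The gradient estimate}
Let $d\le p<\infty$. Suppose first that $0\le f\in C_c^1(\R^d)$, so that $u=\M f$ is Lipschitz. Put $g=|\nabla f|$. With $x$, $B$, and $c$ as in Lemma~\ref{lem:ball}, set
\[
 \eta(y):=\frac{|y-c|}{|x-c|},\qquad\rho(y):=\frac{|y-x|}{|x-c|}.
\]
The parallelogram law gives $\eta^2+\rho^2\le1$ on $B$. By symmetry, the mean of $\eta^2$ over $B$ is therefore at most $1/2$.

Let $q:=p(d-1)/d\ge d-1$. We claim that
\begin{equation}\label{eq:holder}
 |\nabla u(x)|^q\le2^{-(q-d+1)/2}\,\frac1{|B|}\int_Bg^q\eta^{d-1}.
\end{equation}
If $q=1$, then $d=2$ and this is Lemma~\ref{lem:ball}. Otherwise, H\"older's inequality bounds the left side by
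\[
 \Big(\frac1{|B|}\int_Bg^q\eta^{d-1}\Big)\Big(\frac1{|B|}\int_B\eta^{(q-d+1)/(q-1)}\Big)^{q-1}.
\]
The last exponent of $\eta$ lies in $[0,1]$, so Jensen's inequality gives \eqref{eq:holder}.

On $B$, the weight $\eta^{d-1}$ is at most $(1-\rho^2)_+^{(d-1)/2}$. The latter is radial and nonincreasing about $x$, so it is a superposition of characteristic functions of balls centered at $x$. Hence
\[
 \frac1{|B|}\int_Bg^q\eta^{d-1}
 \le M(g^q)(x)\cdot2^dd\int_0^1\big(\rho\sqrt{1-\rho^2}\big)^{d-1}\,d\rho
 \le2d\,M(g^q)(x).
\]
Put $\ell:=p/q=d/(d-1)\le2$. Then $(q-d+1)\ell=p-d$ and $(2d)^\ell\le8d$. Consequently,
\begin{equation}\label{eq:pointwise}
 |\nabla u|^p\le8d\,2^{-(p-d)/2}\big(M(g^q)\big)^\ell\qquad\text{almost everywhere}.
\end{equation}

Stein and Str\"omberg~\cite{SS} proved that the weak-type $(1,1)$ constant $W_d$ of $M$ is at most an absolute multiple of $d$; see~\cite{SpS} for a recent improvement. The usual interpolation argument gives
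\[
 \int(Mv)^\ell\le2^\ell\frac\ell{\ell-1}W_d\int|v|^\ell\le4d\,W_d\int|v|^\ell.
\]
Integrating \eqref{eq:pointwise}, we obtain
\[
 \norm{\nabla u}_p^p\le32\,d^2W_d\,2^{-(p-d)/2}\norm{\nabla f}_p^p.
\]
For general $f\in W^{1,p}(\R^d)$, approximate $|f|$ in $W^{1,p}$ by nonnegative functions $f_n\in C_c^1$. Then $\M f_n\to\M f$ in $L^p$. Weak lower semicontinuity of the norm gives the upper bound in \eqref{eq:balls}.

\subsection{Sharpness}
\emph{The range $1<p\le d$.}
Let $0\le f\le1$ be radial, Lipschitz, compactly supported, and equal to $1$ on the unit ball. The iterates $u_n=\M^nf$ are radial, Lipschitz, and equal to $1$ on the unit ball. Their $L^p$ norms grow at most exponentially in $n$. Hence there are radii $R_n>1$ with $\log R_n=O(n)$ at which $u_n\le1/2$. Since $(d-1)/(p-1)\ge1$, H\"older's inequality gives
\[
 \frac12\le\int_1^{R_n}|\partial_ru_n|\,dr
 \le C_{d,p}\norm{\nabla u_n}_p(\log R_n)^{1/p'}
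 =O\big(n\,\Gamma_{d,p}^{\,n}\big).
\]
Therefore $\Gamma_{d,p}\ge1$. Since $H_{d,0}=1$, this also gives the lower bounds in \eqref{eq:balls} for $p=d$.

\smallskip\noindent\emph{The range $p>d$.}
Let $\alpha=1-d/p<\theta<1$ and $f_\theta(x)=(1-|x|^\theta)_+$. Fix $0<\delta\le1/2$ with $\delta^\alpha<1/16$. For $|x|\le\delta$, we claim that
\[
 1-\M f_\theta(x)=\inf_{B\ni x}\frac1{|B|}\int_B\min\{|y|^\theta,1\}\,dy
 =\inf_{B\ni x}\frac1{|B|}\int_B|y|^\theta\,dy=H_{d,\theta}|x|^\theta.
\]
Only the middle equality needs proof. Both infima are at most $|x|^\theta<1/16$. A ball of radius at least $1/4$ has at least half of its measure in $\{|y|\ge1/8\}$, so both averages over it are at least $1/16$. A smaller ball containing $x$ lies in the unit ball, where the integrands agree. This proves the claim.

Integrating over $\{|x|\le\delta\}$, we find
\[
 \|\nabla\M f_\theta\|_p\ge H_{d,\theta}\,\delta^{\theta-\alpha}\norm{\nabla f_\theta}_p.
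\]
Jensen's inequality gives $H_{d,\theta}\ge H_{d,\alpha}^{\theta/\alpha}$. Letting $\theta\downarrow\alpha$ proves $\Gamma_{d,p}\ge H_{d,\alpha}$.

It remains to bound $H_{d,\alpha}$ from below. Let $B(z,R)\ni e_1$, so that $|z|+R\ge1$. Let $w$ be uniformly distributed in the unit ball, and put $Y=|z+Rw|^2$ and $k=d/(d+2)$. Direct computation gives
\begin{align*}
 m:=\mathbb EY&=|z|^2+kR^2\ge\frac k{1+k}=\frac d{2(d+1)},\\
 \mathbb EY^2-m^2&=\frac4d\,|z|^2kR^2+\frac4{d(d+4)}\,k^2R^4\le\frac{2m^2}d.
\end{align*}
By H\"older's inequality, $m^{2-\alpha/2}\le(\mathbb EY^{\alpha/2})(\mathbb EY^2)^{1-\alpha/2}$. Hence
\[
 \mathbb EY^{\alpha/2}\ge\frac{m^{\alpha/2}}{1+2/d}
 \ge\frac{2^{-\alpha/2}}{(1+1/d)(1+2/d)}\ge\Big(1-\frac3d\Big)2^{-\alpha/2}.
\]
Taking the infimum over the balls completes the proof of Theorem~\ref{thm:balls}.

\end{document}
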